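\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Sums of powers of binomials and all their algebraic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomial relations among the sums $A^{(s)}(n)=\sum_k\binom nk^s$, their shifts and their dilations, for all exponents $s$ at once. In particular, $A^{(s)}(n)$ satisfies no polynomial recurrence, linear or not, of order less than $\lfloor (s+1)/2\rfloor$, even on an infinite set of indices. We also find all relations among the companion sequences that produce the Ap\'ery limits. As a consequence, the Galois group of the minimal recurrence is the full general linear group.
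\end{abstract}

\section{Introduction}

In two notes from 1894 and 1895, Franel \cite{franel} found linear recurrences for the sums
\begin{equation}\label{eq:A}
A^{(s)}(n)=\sum_{k=0}^n\binom nk^s
\end{equation}
with $s=3$ and $s=4$, and guessed that the order for general $s$ is
\[
m=m_s=\lfloor (s+1)/2\rfloor .
\]
Following work of Cusick \cite{cusick}, Stoll \cite{stoll} proved that this order suffices. In the other direction, Yuan, Lu and Schmidt \cite{yls} excluded order $1$ for all $s\ge3$. Straub and Zudilin \cite{sz} proved that every recurrence obtained from \eqref{eq:A} by creative telescoping has order at least $m$, and van Hoeij \cite[Remark~6]{vh} showed that telescoping attains this bound. These results concern linear relations for one exponent at a time. Adamczewski, Bell and Delaygue \cite{abd} proved that the generating functions for $s\ge3$ are algebraically independent, but that is a statement about convolutions of the sequences rather than their termwise products.

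Our first goal is to show that the lower bound of Straub and Zudilin holds for arbitrary polynomial relations. These may mix different exponents and dilated arguments, and they need only hold for infinitely many $n$. Because $A^{(1)}(an)=A^{(1)}(n)^a$, we call a pair $(s,a)$ of positive integers \emph{admissible} if $s\ge2$ or $(s,a)=(1,1)$.

\begin{theorem}\label{thm:main}
Let $P$ be a nonzero complex polynomial in $n$ and finitely many variables $z_{s,a,i}$, where $(s,a)$ is admissible and $0\le i<m_s$. The substitution
\[
z_{s,a,i}=A^{(s)}(an+i)
\]
turns $P$ into a sequence asymptotic to $c\,2^{wn}n^{\kappa}$ for some $c\ne0$, $w\in\Z_{\ge0}$ and $\kappa\in\frac12\Z$. In particular, this sequence has only finitely many zeros.
\end{theorem}

The range of $i$ is optimal, since a recurrence of order $m_s$ exists. Franel's conjecture on the order corresponds to a single pair $(s,1)$ and a linear form in the $z_{s,1,i}$. In general, the recurrences reduce every $A^{(s)}(an+b)$, $b\in\Z$, to the terms in the theorem. Hence every polynomial identity over $\C(n)$ among these numbers that holds for infinitely many $n$ is a formal consequence of the linear recurrences and of $A^{(1)}(an)=A^{(1)}(n)^a$.

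The argument in \cite{sz} is built on the rational numbers $A_j^{(s)}(n)$ defined by
\[
A^{(s)}(n,t)=\sum_{k=0}^n\binom nk^s\left[\prod_{l=1}^k\Bigl(1-\frac tl\Bigr)\prod_{l=1}^{n-k}\Bigl(1+\frac tl\Bigr)\right]^{-s}=\sum_{j\ge0}A^{(s)}_j(n)\,t^{2j},
\]
so that $A_0^{(s)}=A^{(s)}$. It is shown there that the sequences with $j<m$ eventually solve every telescoping recurrence, and that their Ap\'ery limits are
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}\frac{A_j^{(s)}(n)}{A^{(s)}(n)}=\varphi_j^{(s)}\pi^{2j},\qquad \varphi_j^{(s)}=[x^{2j}]\Bigl(\frac x{\sin x}\Bigr)^s>0 .
\end{equation}
Our second goal is to find all relations among the $A_j^{(s)}$, for all $j\ge0$. One source of relations is the Casoratian
\[
W_s(n)=\det\bigl(A_j^{(s)}(n+i)\bigr)_{0\le j,i<m}.
\]
We show in Theorem~\ref{thm:rec} that there is a nonzero $R_s\in\Q(n)$ such that, for large $n$,
\begin{equation}\label{eq:W}
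W_s(n)=(-1)^{\binom m2n}R_s(n)\,w_s(n),\qquad
w_s(n)=\begin{cases}2^{sn},&s\text{ odd},\\[1mm] \dfrac{(sn)!}{(mn)!\,n!^m},&s\text{ even}.\end{cases}
\end{equation}
Once the recurrences have been used to restrict the shifts, this is the only source. To state this precisely, fix a finite set $\Sigma$ of admissible pairs and an integer $J\ge\max_{(s,a)\in\Sigma}m_s$. For $\sigma=(s,a)\in\Sigma$, consider the $J\times m_s$ matrix
\[
M_\sigma(n)=\bigl(A_j^{(s)}(an+i)\bigr)_{0\le j<J,\ 0\le i<m_s}.
\]
Write $M(n)=(M_\sigma(n))_{\sigma\in\Sigma}$, and let $Z=(Z_\sigma)_{\sigma\in\Sigma}$ be a tuple of variable matrices of the same sizes. The \emph{top minor} of $Z_\sigma$ is the determinant of its first $m_s$ rows.

\begin{theorem}\label{thm:relations}
Suppose that $P\in\C[n,Z]$ satisfies $P(n,M(n))=0$ for infinitely many $n$ of a given parity. Then, for every large $n$ of that parity, $P(n,Z)$ vanishes on all tuples $Z$ in which each $Z_{(s,a)}$ has top minor $W_s(an)$.
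\end{theorem}

\begin{corollary}\label{cor}
For each of the following two families, every nonzero polynomial in $n$ and finitely many of its members vanishes for only finitely many $n$:
\begin{enumerate}
\item[\rm(a)] $A_j^{(s)}(n+i)$ with $j\ge0$ and $0\le i<m_s$, for fixed $s$;
\item[\rm(b)] $A_j^{(s)}(n)$ with $j\ge0$ and $s\ge1$.
\end{enumerate}
Moreover, the minimal recurrence of $A^{(s)}(n)$ has difference Galois group $\mathrm{GL}_{m_s}(\C)$ over $\C(n)$.
\end{corollary}

\begin{example}
For $s=3$, the recurrence is $(n+1)^2u_{n+1}=(7n^2+7n+2)u_n+8n^2u_{n-1}$, and $W_3(n)=12(-8)^n/(n+1)^2$. The relation $(n+1)^2W_3(n)=12A^{(1)}(n)^3$ therefore holds exactly for even $n$. So parity cannot be ignored in Theorem~\ref{thm:relations}, and the two families in Corollary~\ref{cor} cannot be merged.
\end{example}

The proof splits $A_j^{(s)}(n)$ into integrals with pure exponential growth rates, and shows that every relation respects the resulting grading. The relations are defined over $\Q$, whereas the grading involves powers of $\pi$. The transcendence of $\pi$ then turns this one symmetry into a large Lie algebra of symmetries. The idea of using the transcendence of $\pi$ is taken from \cite{sz}, where it gives linear independence. Passing from exponential rates to a large group, by way of irreducibility and Goursat's lemma, follows a pattern familiar from differential Galois theory; see Katz \cite[Chapters~1 and~2]{katz}.

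\section{A Fourier decomposition}\label{sec:fourier}

In Sections~\ref{sec:fourier}--\ref{sec:qa} we fix $s$ and mostly omit it from the notation. Let $n\ge0$ be an integer, with $n\ge1$ if $s=1$. Binomial coefficients with a real lower entry are defined through the gamma function. The reflection formula gives
\begin{equation}\label{eq:refl}
\binom n{-x}=\frac{\sin\pi x}{\pi}\,\frac{n!}{x(x+1)\cdots(x+n)},
\end{equation}
which is $O(|x|^{-n-1})$ for real $x\to\pm\infty$. As observed in \cite{sz}, it follows that
\begin{equation}\label{eq:At}
A(n,t)=\Bigl(\frac{\pi t}{\sin\pi t}\Bigr)^s\sum_{k=0}^n\binom n{k-t}^s .
\end{equation}
Put $\gamma_0=1$ and $\gamma_\nu=2$ for $\nu\ge1$. For $0\le\nu<m$, that is, for $0\le\nu<s/2$, define
\begin{gather*}
y_\nu(n)=\gamma_\nu\int_\R\binom nx^s\cos(2\pi\nu x)\,dx,\qquad
\rho_\nu=\Bigl(2\cos\frac{\pi\nu}s\Bigr)^s,\\
c_{j,\nu}=[x^{2j}]\Bigl(\frac x{\sin x}\Bigr)^s\cos(2\nu x).
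\end{gather*}
Thus $c_{0,\nu}=1$, $c_{1,\nu}=s/6-2\nu^2$ and $c_{j,0}=\varphi_j^{(s)}$. The matrix $(c_{j,\nu})_{j,\nu<m}$ is invertible, because it is an invertible triangular matrix times the Vandermonde matrix $(\nu^{2j})$. Finally, with $\mathrm B$ the beta function and $|t|<1$, let
\[
\tau(n,t)=t^s\sum_{r\ge1}(-1)^{rs}\,\mathrm B(r+t,n+1)^s,\qquad \tau_j(n)=-2\,[t^{2j}]\,\tau(n,t).
\]
Note that $\tau_j(n)=0$ for $j<m$.

\begin{theorem}
For every $j\ge0$,
\begin{equation}\label{eq:dec}
A_j(n)=\pi^{2j}\sum_{\nu=0}^{m-1}c_{j,\nu}\,y_\nu(n)+\tau_j(n).
\end{equation}
Furthermore, $(-1)^{\nu n}y_\nu(n)>0$ and, as $n\to\infty$,
\begin{equation}\label{eq:asy}
y_\nu(n)\sim\gamma_\nu\cos^{s-1}\Bigl(\frac{\pi\nu}s\Bigr)\frac{(-1)^{\nu n}\rho_\nu^n}{\sqrt{s(\pi n/2)^{s-1}}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f_n(\theta)=(2\cos\pi\theta)^n$ for $|\theta|<\frac12$, and $f_n(\theta)=0$ otherwise. The classical formula
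\[
\int_\R f_n(\theta)e^{-2\pi\mathrm iu\theta}\,d\theta=\binom n{n/2+u}
\]
is immediate for $n=0$ and follows in general from Pascal's rule. The $s$-fold convolution $g_n$ of $f_n$ is even and continuous. It is positive on $(-s/2,s/2)$ and zero elsewhere. By Fourier inversion,
\[
\int_\R\binom nx^se^{2\pi\mathrm i\nu x}\,dx=(-1)^{\nu n}g_n(\nu)\qquad(\nu\in\Z).
\]
In particular, $y_\nu(n)=\gamma_\nu(-1)^{\nu n}g_n(\nu)$ has the stated sign. These integrals are the Fourier coefficients of the continuous periodic function $\sum_{k\in\Z}\binom n{k-t}^s$, so
\[
\sum_{k\in\Z}\binom n{k-t}^s=\sum_{\nu=0}^{m-1}y_\nu(n)\cos(2\pi\nu t)\qquad(t\in\R).
\]
Take $|t|<1$ and multiply by $(\pi t/\sin\pi t)^s$. The terms with $0\le k\le n$ give $A(n,t)$ by \eqref{eq:At}. Those with $k<0$ give $\tau(n,t)$ by \eqref{eq:refl}, and those with $k>n$ give $\tau(n,-t)$ by symmetry. Comparing coefficients proves \eqref{eq:dec}.

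For $s=1$ we have $y_0(n)=2^n$. For $s\ge2$, put $\theta_s=\nu-\theta_1-\dots-\theta_{s-1}$, and let $\Omega\subset\R^{s-1}$ be the bounded convex open set on which $|\theta_l|<\frac12$ for all $l\le s$. Then
\begin{equation}\label{eq:laplace}
g_n(\nu)=\rho_\nu^n\int_\Omega e^{-n\Phi(\theta)}\,d\theta,\qquad
\Phi(\theta)=\sum_{l=1}^s\log\frac{\cos(\pi\nu/s)}{\cos\pi\theta_l}.
\end{equation}
The function $\Phi$ is real analytic, has positive definite Hessian, and tends to infinity at the boundary of $\Omega$. Its minimum is $0$, attained at $\theta^*=(\nu/s,\dots,\nu/s)$, where the Hessian has determinant $s\,(\pi/\cos(\pi\nu/s))^{2s-2}$. Laplace's method now gives \eqref{eq:asy}.
\end{proof}

\begin{remark}
Since $c_{j,1}-c_{j,0}=-2\varphi_{j-1}^{(s-2)}$, we recover the Ap\'ery limits \eqref{eq:limits} for $1\le j<m$, together with their exact rate of convergence:
\[
\frac{A_j^{(s)}(n)}{A^{(s)}(n)}-\varphi_j^{(s)}\pi^{2j}\sim4(-1)^{n+1}\varphi_{j-1}^{(s-2)}\pi^{2j}\Bigl(\cos\frac\pi s\Bigr)^{sn+s-1}.
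\]
\end{remark}

\section{The recurrence and its Casoratian}

The reduction in the next proof exploits the symmetry $k\mapsto n-k$, as in \cite[Section~5]{vh}. We carry it out explicitly because we need its determinant.

\begin{theorem}\label{thm:rec}
For large $n$, the sequences $A_0,\dots,A_{m-1}$ satisfy a common linear recurrence over $\Q(n)$ of order $m$, and their Casoratian has the form \eqref{eq:W}.
\end{theorem}

\begin{proof}
By \eqref{eq:dec}, $W_s(n)$ is a nonzero constant times $\det(y_\nu(n+i))_{\nu,i<m}$. The numbers $(-1)^\nu\rho_\nu$ are distinct. Hence \eqref{eq:asy} and Vandermonde's determinant show that $W_s(n)$ is asymptotic to a nonzero constant times $\prod_\nu y_\nu(n)$. In particular, $W_s(n)\ne0$ for large $n$. The product $\prod_{\nu=1}^{m-1}2\cos(\pi\nu/s)$ equals $1$ for odd $s$ and $\sqrt m$ for even $s$, so
\begin{equation}\label{eq:Wratio}
\lim_{n\to\infty}\frac{W_s(n+1)}{W_s(n)}=(-1)^{\binom m2}\prod_{\nu<m}\rho_\nu=(-1)^{\binom m2}\lim_{n\to\infty}\frac{w_s(n+1)}{w_s(n)}.
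\end{equation}

For a polynomial $p(u)$ of degree less than $2s$ and large $n$, consider the row vector
\[
\langle p\rangle_n=\Bigl(\gamma_\nu\int_\R p(x-n/2)\binom nx^s\cos(2\pi\nu x)\,dx\Bigr)_{\nu<m}.
\]
It vanishes for odd $p$, and $\langle1\rangle_n=(y_\nu(n))_\nu$. Let $\Psi Q$ be the even part of $(n/2-u)^sQ(u+\frac12)$. From $(n-x)\binom nx=n\binom{n-1}x$ we obtain
\begin{equation}\label{eq:Psi}
\langle\Psi u^b\rangle_n=n^s\langle u^b\rangle_{n-1}\qquad(0\le b<s).
\end{equation}

Over $\Q(n)$, the map $\Psi$ sends the polynomials of degree less than $s$ to the even polynomials of degree at most $2s-2$. Both spaces have dimension $s$. The map is injective, because an odd multiple of $(n/2-u)^s$ is divisible by $(n^2/4-u^2)^s$. We compute its determinant in the monomial bases. The shift $u\mapsto u+\frac12$ has determinant $1$, and the coefficient of $u^{2l}$ in $(n/2-u)^su^b$ is a rational multiple of $n^{s+b-2l}$. Summing the exponents over $0\le b,l<s$ along any permutation, we find that $\det\Psi$ is a nonzero constant times $n^{s(s+1)/2}$.

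For odd $b<s$, the leading term of $\Psi u^b$ is $-u^{s+b}$ if $s$ is odd, and $\frac12(b-sn)u^{s+b-1}$ if $s$ is even. In both cases the degrees run through $2m,2m+2,\dots,2s-2$. Modulo the span of these polynomials, we can therefore write
\[
\Psi u^{2i}\equiv\sum_{l<m}T_{i,l}(n)\,u^{2l}\qquad(0\le i<m).
\]
Up to sign, $\det\Psi$ equals $\det T$ times the product of the leading coefficients just listed. So $T\in\mathrm{GL}_m(\Q(n))$.

Let $\Pi(n)$ be the matrix with rows $\langle u^{2i}\rangle_n$, $i<m$. Since \eqref{eq:Psi} vanishes for odd $b$, we get
\[
n^s\,\Pi(n-1)=T(n)\,\Pi(n).
\]
Consequently, $\langle1\rangle_{n+i}=q_i(n)\Pi(n)$ for certain row vectors $q_i\in\Q(n)^m$. A linear dependence among $q_0,\dots,q_m$ is a recurrence for all the $y_\nu$, and hence for $A_0,\dots,A_{m-1}$. Its order is exactly $m$ because $W_s(n)\neq0$.

It also follows that $W_s(n)$ is a rational function times $\det\Pi(n)$. The quotient $\det\Pi(n)/\det\Pi(n-1)=n^{sm}/\det T(n)$ is constant for odd $s$. For even $s$, it is a constant times $n^{-m}\prod_{b<s,\ b\text{ odd}}(sn-b)$. In both cases it is a constant multiple of $w_s(n)/w_s(n-1)$, and \eqref{eq:Wratio} determines the constant. This proves \eqref{eq:W}, with $R_s\in\Q(n)$ because $W_s(n)\in\Q$.
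\end{proof}

\section{A quasi-analytic class of sequences}\label{sec:qa}

A polynomial in the $y_\nu$ and $\tau_j$ whose monomials all have the same exponential growth rate might, through cancellation, be exponentially smaller than those monomials. We show that it then vanishes identically. The mechanism is that of Borel summation.

Let $\mathcal H$ be the space of functions on $(0,\infty)$ of the form
\[
H(\xi)=\sum_{b=0}^BH_b(\sqrt\xi)\log^b\xi,\qquad \int_0^\infty|H(\xi)|e^{-\xi}\,d\xi<\infty,
\]
where each $H_b$ is holomorphic in a connected neighbourhood of $[0,\infty)$. Let $\mathcal L$ be the set of sequences
\[
f(n)=n^d\int_0^\infty e^{-n\xi}H(\xi)\,d\xi\qquad(n\ge1),
\]
with $d\in\Z_{\ge0}$ and $H\in\mathcal H$. Let $\mathcal L_0$ be the subset obtained with $B=0$.

\begin{lemma}\label{lem:L}
The sets $\mathcal L$ and $\mathcal L_0$ are $\C[n]$-algebras, stable under $f(n)\mapsto f(an+i)$ for integers $a\ge1$ and $i\ge0$. Every nonzero $f\in\mathcal L$ satisfies $f(n)\sim c\,n^\kappa\log^bn$ for some $c\ne0$, $\kappa\in\frac12\Z$ and $b\ge0$, with $b=0$ if $f\in\mathcal L_0$.

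Consequently, if a finite sum $\sum_{\mu>0}\mu^nf_\mu(n)$ with $f_\mu\in\mathcal L$ vanishes for infinitely many $n$, then every $f_\mu$ is zero.
\end{lemma}

\begin{proof}
For $H,K\in\mathcal H$, the convolution $\xi\int_0^1H(\xi v)K(\xi(1-v))\,dv$ is a polynomial in $\log\xi$. With $r=\sqrt\xi$, its coefficients are linear combinations of the integrals
\[
r^2\int_0^1H_b(r\sqrt v)\,K_{b'}(r\sqrt{1-v})\log^lv\,\log^{l'}(1-v)\,dv,
\]
which are holomorphic near every $r\ge0$. The integrability condition is preserved by Fubini's theorem. Thus $\mathcal L$ is closed under products. Convolution with $1\in\mathcal H$ divides the Laplace transform by $n$, so any two elements of $\mathcal L$ can be written with the same $d$ and then added. The Laplace transform of $H$ at $an+i$ is that of $a^{-1}e^{-i\xi/a}H(\xi/a)$ at $n$. None of these operations introduces logarithms, so the first claim holds for $\mathcal L_0$ too.

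If $f\ne0$, some $H_b$ is nonzero, and by the identity theorem it vanishes only to finite order at $0$. Let $l$ be the least order that occurs, and take the largest $b$ for which it does. Then $H(\xi)\sim c\,\xi^{l/2}\log^b(1/\xi)$ as $\xi\to0$, with $c\neq0$. The range $\xi\ge\varepsilon$ contributes $O(e^{-\varepsilon n})$ to the integral, and so
\[
f(n)\sim c\,\Gamma(l/2+1)\,n^{d-1-l/2}\log^bn.
\]
For the last claim, the term with the largest $\mu$ such that $f_\mu\ne0$ would dominate the sum.
\end{proof}

\begin{lemma}\label{lem:member}
We have $(-1)^{\nu n}\rho_\nu^{-n}y_\nu(n)\in\mathcal L_0$ and $\tau_j(n)\in\mathcal L$.
\end{lemma}

\begin{proof}
The first claim is clear for $s=1$. For $s\ge2$, the integral in \eqref{eq:laplace} equals $n\int_0^\infty e^{-n\xi}H(\xi)\,d\xi$, where $H(\xi)$ is the volume of $\{\Phi<\xi\}$, a bounded function. For $\omega$ in the unit sphere $S^{s-2}$, write $\Phi(\theta^*+x\omega)=x^2q(x,\omega)$, with $q$ positive and real analytic. The map $x\mapsto x\sqrt{q(x,\omega)}$ has positive derivative: at $x=0$ because $q>0$, and elsewhere by strict convexity. It sends the interval $\{x:\theta^*+x\omega\in\Omega\}$ onto $\R$. Its inverse $x(r,\omega)$ is therefore real analytic on $\R\times S^{s-2}$. In polar coordinates,
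\[
H(r^2)=\frac1{s-1}\int_{S^{s-2}}x(r,\omega)^{s-1}\,d\omega\qquad(r\ge0).
\]
Since the sphere is compact, the right-hand side is real analytic on $\R$, as required.

For the second claim, use $\mathrm B(r+t,n+1)=\int_0^\infty(1-e^{-\xi})^{r+t-1}e^{-(n+1)\xi}\,d\xi$ and sum the geometric series. With $p=\prod_{l=1}^s(1-e^{-\xi_l})$, this gives
\[
t^{-s}\tau(n,t)=\int_{(0,\infty)^s}\frac{p^t}{(-1)^s-p}\,e^{-(n+1)(\xi_1+\dots+\xi_s)}\,d\xi_1\cdots d\xi_s .
\]
For $n\ge1$ and $|t|<1$, the integral of the absolute value is at most $\sum_{r\ge1}\mathrm B(r+\operatorname{Re}t,n+1)^s<\infty$. We may thus expand in $t$ under the integral sign. Substitute $\xi_l=\xi\omega_l$, with $\omega$ in the simplex $\omega_l\ge0$, $\sum_l\omega_l=1$. The coefficient of $t^b$ becomes the Laplace transform, absolutely convergent for $n\ge1$, of
\[
H(\xi)=\frac{\xi^{s-1}e^{-\xi}}{b!}\int\frac{\log^bp}{(-1)^s-p}\,d\omega_1\cdots d\omega_{s-1}.
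\]
Here
\[
\log p=s\log\xi+\sum_l\log\omega_l+\sum_l\log\frac{1-e^{-\xi\omega_l}}{\xi\omega_l}.
\]
The last sum and $1/((-1)^s-p)$ are analytic at all $(\xi,\omega)$ with $\xi\ge0$ and $\omega$ in the closed simplex, where $0\le p<1$. The powers of $\sum_l\log\omega_l$ are integrable. Hence $H\in\mathcal H$.
\end{proof}

\section{Symmetries of the relations}

We return to the setting of Theorem~\ref{thm:relations}. Let $\mathcal N$ be the set of positive integers of the given parity, and let
\[
I=\{P\in\C[n,Z]:P(n,M(n))=0\text{ for all }n\in\mathcal N\}.
\]
For $\sigma=(s,a)\in\Sigma$, let $E_\sigma=\C^J$ be the space containing the columns of $Z_\sigma$, with standard basis $\ve_0,\dots,\ve_{J-1}$. Let $U_\sigma$ be the span of the $\ve_j$ with $j\ge m$, and put $V_\sigma=E_\sigma/U_\sigma$. The vectors
\[
\vv_\nu=\sum_{j<J}\pi^{2j}c_{j,\nu}\,\ve_j\qquad(0\le\nu<m)
\]
project to a basis of $V_\sigma$. In this notation, \eqref{eq:dec} reads
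\begin{equation}\label{eq:column}
\sum_{j<J}A_j(n)\,\ve_j=\sum_{\nu<m}y_\nu(n)\,\vv_\nu+\sum_{m\le j<J}\tau_j(n)\,\ve_j .
\end{equation}
Define two elements $X,D$ of $\prod_\sigma\mathfrak{gl}(E_\sigma)$ by letting them act on $E_\sigma$ as follows:
\[
X\vv_\nu=(a\log\rho_\nu)\,\vv_\nu,\qquad XU_\sigma=0,\qquad D\ve_j=j\,\ve_j .
\]
Let $\mathfrak k$ be the complex Lie algebra they generate, and let $\mathfrak k'=[\mathfrak k,\mathfrak k]$. For $Y\in\prod_\sigma\mathfrak{gl}(E_\sigma)$, write $\partial_YP=\frac d{dv}P(n,e^{vY}Z)\big|_{v=0}$.

\begin{lemma}\label{lem:sym}
If $P(n,M(n))=0$ for infinitely many $n\in\mathcal N$, then $P\in I$. Moreover, $\partial_YI\subset I$ for every $Y\in\mathfrak k'$.
\end{lemma}

\begin{proof}
Take as variables the coordinates of the columns of each $Z_\sigma$ in the basis on the right of \eqref{eq:column}. Give the $\vv_\nu$-coordinates weight $a\log\rho_\nu$, and give $n$ and the other coordinates weight $0$. The signs $(-1)^{\nu(an+i)}$ are constant on $\mathcal N$. By Lemmas~\ref{lem:L} and~\ref{lem:member}, a homogeneous polynomial of weight $\log\mu$ therefore takes the values $\mu^nf(n)$ on $\mathcal N$, for some $f\in\mathcal L$. If $P$ vanishes for infinitely many $n\in\mathcal N$, the last part of Lemma~\ref{lem:L} shows that all its homogeneous components lie in $I$. So $P\in I$, and $I$ is a homogeneous ideal.

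Consider the Lie algebra $\mathfrak g=\{Y:\partial_YI\subset I\}$. The points $(n,M(n))$ are rational, so $I$ is spanned by polynomials $P$ with rational coefficients. Hence $\mathfrak g$ is cut out by linear equations in $Y$ with rational coefficients, namely $(\partial_YP)(n,M(n))=0$ for these $P$ and $n\in\mathcal N$.

Let $\ell$ be a $\Q$-linear map from the $\Q$-span of the weights to $\Q$. Define $X_\ell$ by keeping the eigenvectors of $X$ and applying $\ell$ to the eigenvalues. Then $\partial_{X_\ell}$ multiplies a homogeneous polynomial of weight $w$ by $\ell(w)$, so $X_\ell\in\mathfrak g$. On each $E_\sigma$, the eigenvalues of $X_\ell$ are rational, and $X_\ell$ has an eigenbasis that is the image of a rational basis under $\operatorname{diag}(\pi^{2j})$. Therefore
\[
X_\ell=\sum_d\pi^{2d}B_d,
\]
where $B_d$ is a tuple of rational matrices supported on the positions $(j,j')$ with $j-j'=d$. Insert this into the equations of $\mathfrak g$. Since $\pi$ is transcendental, each $B_d$ lies in $\mathfrak g$.

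Now $X$ is a real linear combination of elements $X_\ell$. So its part $X^{[d]}$ supported on $j-j'=d$ lies in $\mathfrak g$, for every $d$. Because $[D,X^{[d]}]=dX^{[d]}$, the Lie algebra $\mathfrak h\subset\mathfrak g$ generated by these parts is normalised by $D$. Thus $\mathfrak k\subset\mathfrak h+\C D$, and $\mathfrak k'\subset\mathfrak h\subset\mathfrak g$.
\end{proof}

To compute $\mathfrak k'$, we use an elementary criterion in the spirit of those in \cite[Chapter~1]{katz}.

\begin{lemma}\label{lem:sl}
Let $m\ge2$, and let $\mathfrak a\subset\mathfrak{gl}_m(\C)$ be a Lie algebra acting irreducibly on $\C^m$. Suppose that $\mathfrak a$ contains a real diagonal matrix with entries $x_0>\dots>x_{m-1}$ such that $x_0-x_1<x_\nu-x_{\nu+1}$ for $1\le\nu\le m-2$. Then $\mathfrak a\supset\mathfrak{sl}_m$.
\end{lemma}

\begin{proof}
Decomposing $\mathfrak a$ under the adjoint action of this matrix gives $\mathfrak a=\mathfrak a_-\oplus\mathfrak t\oplus\mathfrak a_+$. The three summands consist of the strictly lower triangular, diagonal and strictly upper triangular elements of $\mathfrak a$. We prove by induction on $r$ that $\mathfrak a$ contains the upper left block $\mathfrak{sl}_r$. This is trivial for $r=1$; assume it for some $r<m$. Rows and columns are numbered from $0$.

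By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, the basis vector with index $0$ generates $\C^m$ under $\mathfrak a_-$. So some $Y\in\mathfrak a_-$ has a nonzero entry in row $r$, say in position $(r,q)$ with $q<r$. We may take $Y$ to be a common eigenvector of $\operatorname{ad}\mathfrak t$. Any nonzero entry of $Y$, in position $(r',q')$, then satisfies $r'>q'$ and
\begin{equation}\label{eq:weights}
h_{q'}-h_{r'}=h_q-h_r\qquad\text{for all }\operatorname{diag}(h_0,\dots,h_{m-1})\in\mathfrak t.
\end{equation}

We claim that $(r',q')=(r,q)$. For $r=1$, take $h=x$ and use that $x_0-x_1$ is the unique smallest positive difference of the $x_\nu$. For $r\ge2$, take $h_q=r-1$, $h_l=-1$ for the other $l<r$, and $h_l=0$ for $l\ge r$. If $q'\ne q$, the left side of \eqref{eq:weights} can be positive only when $q'\ge r>r'$, which contradicts $r'>q'$. Hence $q'=q$, and the choice $h=x$ gives $r'=r$.

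So $\mathfrak a$ contains the matrix unit in position $(r,q)$. The same argument for the transposed algebra gives a matrix unit in a position $(q'',r)$ with $q''<r$. Together with $\mathfrak{sl}_r$, these generate $\mathfrak{sl}_{r+1}$.
\end{proof}

\begin{theorem}\label{thm:lie}
The Lie algebra $\mathfrak k'$ consists of all tuples $(Y_\sigma)$ such that each $Y_\sigma$ has trace zero and vanishes on $U_\sigma$.
\end{theorem}

\begin{proof}
The algebra $\mathfrak k$ preserves $U_\sigma$ and acts on it by multiples of $D$. So the elements of $\mathfrak k'$ have the stated form. We prove the converse in three steps.

\emph{One quotient $V_\sigma$.} Let $m\ge2$. Both $X$ and $D$ have distinct eigenvalues on $V_\sigma$. A nonzero $\mathfrak k$-stable subspace therefore contains some $\vv_\nu$. As $c_{0,\nu}=1$, stability under $D$ shows that it contains $\ve_0$. Since $A(0,t)=1$, the case $n=0$ of \eqref{eq:column} says that $\ve_0=\sum_\nu y_\nu(0)\vv_\nu$ in $V_\sigma$. All $y_\nu(0)$ are positive, so by stability under $X$ the subspace contains every $\vv_\nu$. Thus $V_\sigma$ is irreducible.

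The eigenvalues $x_\nu=as\log(2\cos(\pi\nu/s))$ of $X$ decrease strictly, and the gaps $x_\nu-x_{\nu+1}$ increase strictly because $\log\cos$ is strictly concave. Let $\phi_\sigma\colon\mathfrak k\to\mathfrak{sl}(V_\sigma)$ be the homomorphism given by the traceless part of the action. By Lemma~\ref{lem:sl}, it is surjective.

\emph{All quotients together.} Suppose that $\phi_\sigma$ and $\phi_{\sigma'}$ have the same kernel, where $\sigma=(s,a)$, $\sigma'=(s',a')$ and $s,s'\ge3$. Then $m_s=m_{s'}=m$, and the two maps differ by an automorphism of $\mathfrak{sl}_m$. This is either $Y\mapsto gYg^{-1}$, or else $m\ge3$ and it is $Y\mapsto-gY^{\mathsf T}g^{-1}$. The latter reverses the sequence of gaps between the eigenvalues of $X$. That is impossible, as this sequence increases strictly for both $\sigma$ and $\sigma'$.

In the former case, $g$ matches the eigenlines of $D$, and those of $X$, in the order of their eigenvalues. So $g$ is diagonal in the bases $(\ve_j)$ and maps each $\vv_\nu$ to a multiple of its counterpart for $\sigma'$. It therefore preserves the cross-ratio
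\[
\frac{c_{1,1}\,c_{0,0}}{c_{1,0}\,c_{0,1}}=1-\frac{12}s .
\]
Hence $s=s'$, and comparing the gaps $x_0-x_1$ gives $a=a'$.

The kernels of the $\phi_\sigma$ are thus distinct maximal ideals. In particular, $\phi_\sigma$ maps each of the other kernels onto $\mathfrak{sl}(V_\sigma)$. Since $\mathfrak{sl}(V_\sigma)$ is perfect, the same holds for the iterated bracket of the other kernels, which lies in their intersection. It follows that $\mathfrak k$ maps onto $\prod_\sigma\mathfrak{sl}(V_\sigma)$, and so does $\mathfrak k'$.

\emph{The remaining rows.} The kernel $\mathfrak n$ of $\mathfrak k'\to\prod_\sigma\mathfrak{sl}(V_\sigma)$ is a $\mathfrak k$-submodule of
\[
\bigoplus_{\sigma\in\Sigma}\ \bigoplus_{m_s\le j<J}\operatorname{Hom}(V_\sigma,\C\ve_j),
\]
and we must show that it is the whole sum. The summands are simple modules, and no two are isomorphic. Indeed, for $m\ge2$, the previous step shows that the module determines $\sigma$. For $m=1$, that is, $s\le2$, the element $X$ acts as $-as\log2$, which determines the admissible pair $\sigma$. In both cases, $j$ is the largest eigenvalue of $D$. Therefore $\mathfrak n$ is the sum of some of the summands.

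Suppose that the summand $(\sigma,j)$ is missing. Let $E'$ be the quotient of $E_\sigma$ by the span of the $\ve_l$ with $l\ge m$ and $l\ne j$. Then $\mathfrak n$ acts trivially on $E'$, so $\mathfrak k'$ acts through $\prod_\sigma\mathfrak{sl}(V_\sigma)$, which is semisimple or zero. By complete reducibility, the subspace $\mathfrak k'E'$ does not contain the vector $\ve_j$, which $\mathfrak k'$ annihilates. This subspace is stable under $D$, so it lies in the span of $\ve_0,\dots,\ve_{m-1}$.

Hence row $j$ of $[D,X]$ on $E_\sigma$ is zero. As $X\ve_j=0$, row $j$ of $X$ is zero too. But the $j$th coordinate of $X\vv_0$ is $as\log2\cdot\varphi_j^{(s)}\pi^{2j}\ne0$, a contradiction.
\end{proof}

\section{Proof of the algebraic independence}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
By Lemma~\ref{lem:sym}, $P\in I$. For $Y\in\mathfrak k'$, the derivation $\partial_Y$ preserves $I$ and does not raise degrees. So its exponential, the substitution $Z\mapsto e^YZ$, preserves $I$. By Theorem~\ref{thm:lie}, these $e^Y$ generate the product over $\sigma\in\Sigma$ of the groups of block matrices
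\[
\begin{pmatrix}g&0\\ *&1\end{pmatrix},\qquad g\in\mathrm{SL}_{m_s}(\C).
\]
Each factor acts transitively on the $J\times m_s$ matrices with a prescribed nonzero top minor. The top minor of $M_{(s,a)}(n)$ is $W_s(an)$, which is nonzero for large $n$. The claim follows.
\end{proof}

For the remaining proofs we need to treat $s=1$ and $s=2$ directly.

\begin{lemma}\label{lem:hyp}
A nonzero polynomial in $n$, $2^n$ and finitely many $\binom{2an}{an}$, $a\ge1$, vanishes for only finitely many $n$.
\end{lemma}

\begin{proof}
These sequences are $y_0(n)$ for $s=1$ and $y_0(an)$ for $s=2$. By Lemmas~\ref{lem:L} and~\ref{lem:member}, a polynomial that vanishes for infinitely many $n$ vanishes for all $n\ge1$. Hypergeometric terms are linearly independent over $\C(n)$ provided that no two have a rational quotient \cite[Section~5.6]{aeqb}. So it suffices to show that $h(n)=2^{d_0n}\prod_a\binom{2an}{an}^{d_a}$, with integer exponents, is a rational function only if all exponents vanish.

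If $h$ is rational, the orders of $h(n+1)/h(n)$ at the points of any coset of $\Z$ in $\C$ add up to $0$. If $a\ge1$ is maximal with $d_a\ne0$, however, they add up to $d_a$ on the coset $-\frac1{2a}+\Z$. Hence $d_a=0$ for all $a\ge1$, and then $d_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give $z_{s,a,i}$ weight $sa$ and $n$ weight $0$. Let $P_w\ne0$ be the component of $P$ of highest weight $w$. Let $F(n)$ be its value at $z_{s,a,i}=y_0^{(s)}(an+i)$. By Lemmas~\ref{lem:L} and~\ref{lem:member}, $F\in2^{wn}\mathcal L_0$. By \eqref{eq:dec} and \eqref{eq:asy}, the sequence in the theorem equals $F(n)+O(2^{wn}\delta^n)$ for some $0<\delta<1$. In view of Lemma~\ref{lem:L}, it remains to show that $F$ is not identically zero.

Suppose that it is. The number $y_0^{(s)}(an+i)$ is the $\vv_0$-coordinate of column $i$ of $M_{(s,a)}(n)$. So Theorem~\ref{thm:relations} applies to the relation $F=0$, for both parities. If $m_s\ge2$ and $Z_\sigma$ ranges over the matrices with a given nonzero top minor, then the $\vv_0$-coordinates of its columns range over all nonzero vectors of $\C^{m_s}$. If $m_s=1$, the $\vv_0$-coordinate is the top minor itself, namely $2^n$ or $\binom{2an}{an}$.

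Now view $P_w$ as a polynomial in the variables with $s\ge3$. We have shown that all its coefficients vanish at $n$, $2^n$, $\binom{2an}{an}$ for large $n$. By Lemma~\ref{lem:hyp}, $P_w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), suppose that $P(n,M_{(s,1)}(n))=0$ for infinitely many $n$. Fix a matrix $Z$ with top minor $1$, and let $Z(v)$ be obtained by multiplying its first column by $v$. By Theorem~\ref{thm:relations}, the polynomial $P(n,Z(v))\in\C[n,v]$ vanishes at $v=W_s(n)$ for infinitely many $n$. Since $|W_s(n)|$ grows exponentially by \eqref{eq:W}, this polynomial is zero. The matrices $Z(v)$ are dense as $Z$ and $v$ vary, so $P=0$.

For (b), apply Theorem~\ref{thm:relations} with $a=1$ to a polynomial that involves only first columns. For $s\ge3$, a prescribed nonzero top minor allows every first column outside $U_\sigma$. For $s\le2$, it fixes only the top entry, which is $2^n$ or $\binom{2n}n$. Lemma~\ref{lem:hyp} then shows that the polynomial is zero.

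Finally, the recurrence of Theorem~\ref{thm:rec} is minimal for $A^{(s)}(n)$ by Theorem~\ref{thm:main}. Its Picard--Vessiot ring is generated over $\C(n)$ by the entries of a fundamental matrix of sequences and the inverse of its determinant, where sequences that eventually agree are identified \cite[Proposition~4.1]{vdps}. By (a), the $m^2$ entries are algebraically independent. Every constant change of basis of the solutions thus defines an automorphism, and the Galois group is $\mathrm{GL}_m(\C)$.
\end{proof}

\section{Conclusions}

Franel's number $\lfloor(s+1)/2\rfloor$ is the transcendence degree over $\C(n)$ of the algebra generated by all shifts of $A^{(s)}(n)$, and the algebras for different $s$ are independent. When the companion sequences $A_j^{(s)}(n)$ are adjoined, with shifts below this order, every relation comes from the hypergeometric Casoratians \eqref{eq:W}.

We have not determined the degree of the coefficients of the minimal recurrence, for which an empirical formula of Bostan is recorded in \cite{sz}. Another natural question concerns the weighted sums $\sum_k\binom nk^sz^k$. Our proof relies on the convexity of the real phase in \eqref{eq:laplace}, and for general complex $z$ a substitute for this would be needed.

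\begin{thebibliography}{10}

\bibitem{abd} B.~Adamczewski, J.~P. Bell and E.~Delaygue, Algebraic independence of $G$-functions and congruences ``\`a la Lucas'', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{52} (2019), 515--559.

\bibitem{cusick} T.~W. Cusick, Recurrences for sums of powers of binomial coefficients, \emph{J. Combin. Theory Ser. A} \textbf{52} (1989), 77--83.

\bibitem{franel} J.~Franel, notes in \emph{L'Interm\'ediaire des Math\'ematiciens} \textbf{1} (1894), 45--47, and \textbf{2} (1895), 33--35.

\bibitem{vh} M.~van Hoeij, Submodule approach to creative telescoping, arXiv:2401.08455 (2024).

\bibitem{katz} N.~M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem{aeqb} M.~Petkov\v sek, H.~S. Wilf and D.~Zeilberger, \emph{$A=B$}, A~K Peters, 1996.

\bibitem{vdps} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Difference Equations}, Lecture Notes in Math. 1666, Springer, 1997.

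\bibitem{stoll} M.~Stoll, Bounds for the length of recurrence relations for convolutions of P-recursive sequences, \emph{European J. Combin.} \textbf{18} (1997), 707--712.

\bibitem{sz} A.~Straub and W.~Zudilin, Sums of powers of binomials, their Ap\'ery limits, and Franel's suspicions, \emph{Int. Math. Res. Not.} (2023); arXiv:2112.09576.

\bibitem{yls} J.~Yuan, Z.-J. Lu and A.~L. Schmidt, On recurrences for sums of powers of binomial coefficients, \emph{J. Number Theory} \textbf{128} (2008), 2784--2794.

\end{thebibliography}

\end{document}
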